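\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\M{\overline{\mathcal M}}
\newcommand\PP{\mathbb P}
\newcommand\bA{\mathbf A}
\newcommand\bF{\mathbf F}
\newcommand\bP{\mathbf P}
\newcommand\bQ{\mathbf Q}
\newcommand\bS{\mathbf S}
\newcommand\bY{\mathbf Y}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\Var{\operatorname{Var}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\re{\operatorname{Re}}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The Betti numbers of $\M_{0,n}/S_n$]
{The Betti Numbers of $\M_{0,n}/S_n$ are Asymptotically Normal and Log-Concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
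Let $\M_{0,n}$ be the moduli space of stable rational curves with $n$ marked
points, and let $\PP^1[n]$ be the Fulton--MacPherson space of the projective line.
Choi and Kiem conjectured that the Betti numbers of $\M_{0,n}/S_n$,
$\M_{0,n+1}/S_n$ and $\PP^1[n]/S_n$ are asymptotically normal, with variances
that grow linearly at a common rate. We prove this by means of characteristic
functions, and add a local limit theorem. Our estimates are uniform under
exponential tilting, and they show that for all large $n$ the three sequences are
log-concave from one end to the other. This proves a conjecture of Choi, Kiem and
Lee with at most finitely many exceptions. For their conjecture on equivariant
log-concavity we obtain less: it holds in all degrees $k$ with
$\eps n\le k\le(1-\eps)n$, once $n$ is large.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The even Betti numbers of $(\PP^1)^n$ are the binomial coefficients. They are
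log-concave, and after scaling they approach the normal density. Dividing by the
symmetric group $S_n$ flattens the bell completely, since the quotient is $\PP^n$.

A less transparent example is the moduli space $\M_{0,n}$ of stable rational
curves with $n$ marked points. Choi and Kiem \cite{CK} showed that its Betti
numbers are asymptotically normal, and that so are those of the
Fulton--MacPherson compactification $\PP^1[n]$ of the space of $n$ distinct points
on a line. Aluffi, Chen and Marcolli \cite{ACM} conjectured that the Poincar\'e
polynomial of $\M_{0,n}$ has only real zeros. (A proof has been announced by
B\'erczi and Kiem \cite{BK}; we shall not need it.)

Does the bell survive division by $S_n$ this time? Let $P_n(t)$, $Q_n(t)$ and
$F_n(t)$ be the Poincar\'e polynomials $\sum_k\dim H^{2k}\,t^k$ of
\[
\M_{0,n}/S_n,\qquad \M_{0,n+1}/S_n,\qquad \PP^1[n]/S_n,
\]
with rational coefficients; there is no odd cohomology. We write
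$G_n(t)=\sum_kg_{n,k}t^k$ for any one of the three. Its degree $d_n$ is $n-3$,
$n-2$ or $n$, and Poincar\'e duality gives $g_{n,k}=g_{n,d_n-k}$.

The generating functions are known, even equivariantly. Let $p_j$, $h_j$, $e_j$ be
the usual symmetric functions. Square brackets denote plethysm, with $p_j[t]=t^j$,
and $\Exp f=\sum_jh_j[f]=\exp\sum_jp_j[f]/j$. Let $\bP$, $\bQ$, $\bF$ be the sums
over $n$ of the graded Frobenius characteristics of the $S_n$-modules
$H^*(\M_{0,n})$, $H^*(\M_{0,n+1})$, $H^*(\PP^1[n])$. Here $\bP$ starts at $n=3$,
while $\bQ=1+p_1+h_2+\cdots$ and $\bF=1+\cdots$. Define $\bA$ by $\bQ=\Exp\bA$, and
put $\bY=\bQ-1-p_1$ and $\beta=1+t+tp_1$. Then
\begin{gather}
\Exp(t\bA)=t^2\bQ+(1-t)\beta,\label{eQ}\\
\bF=\bQ\,\Exp(t\bA),\qquad (1+t)\bP=\bY-h_2-t\,e_2[\bY];\label{ePF}
\end{gather}
see Getzler \cite{Getzler1,Getzler2} and Choi, Kiem and Lee \cite{CKL1,CKL2}.

These formulas can be understood as follows. Consider configurations of distinct
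points on a variety with virtual Poincar\'e polynomial $e(t)$, where each point
carries either a label or a rooted stable curve. They are counted by $\Exp(e(t)\bA)$.
The projective line gives $\bF$. For the affine line we discard the configurations
of at most one point and divide by the affine group. This gives
$\bY=(\Exp(t\bA)-1-t(\bQ-1))/(t^2-t)$, which is \eqref{eQ}. The last formula comes
from the universal curve $\M_{0,n+1}\to\M_{0,n}$. In a fibre, $H^2$ is the sum of a
trivial representation and a signed permutation representation on the nodes, and
the nodes contribute $t\,e_2[\bY]$.

Summing a geometric series shows that \eqref{eQ} is equivalent to
\begin{equation}\label{tree}
\bA=p_1+\sum_{r\ge3}(t+t^2+\dots+t^{r-2})\,h_r[\bA].
\end{equation}
Thus $\bA$ counts rooted trees in which a vertex with $r$ children carries a weight
between $1$ and $r-2$. In particular, $\bA$ has nonnegative coefficients as a series
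in $t,p_1,p_2,\dots$. The substitution $p_j=x^j$ extracts the invariants. We denote
its results by light letters, so that $Q=\sum_nQ_n(t)x^n$, and so on.

Let $X_n$ be the random variable with $\Pr(X_n=k)=g_{n,k}/G_n(1)$. Its mean is
$d_n/2$; denote its variance by $\sigma_n^2$. Our first result is
\cite[Conjecture 5.2]{CK}.

\begin{theorem}\label{T1}
There is a constant $\sigma>0$, the same for all three families, such that
$\sigma_n^2=\sigma^2n+O(1)$. The variables $(X_n-d_n/2)/\sigma_n$ converge in
distribution to $\mathcal N(0,1)$.
\end{theorem}

Choi, Kiem and Lee \cite{CKL2} conjectured that $P_n$ and $Q_n$ are log-concave.
They proved the $k$th inequality for each \emph{fixed} $k$ and all $n\ge n_0(k)$.
We remove the dependence on $k$.

\begin{theorem}\label{T2}
There is $n_0$ such that, for all three families and all $n\ge n_0$,
\[
g_{n,k}^2\ge g_{n,k-1}\,g_{n,k+1},\qquad 0<k<d_n.
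\]
Equality holds only when $G_n=P_n$, $n$ is odd, and $k\in\{1,d_n-1\}$.
\end{theorem}

The same authors conjectured that $H^*(\M_{0,n})$ is equivariantly log-concave in
the sense of \cite{GPY}, that is, that the conclusion of the next theorem holds for
all $n$ and $k$. We prove this away from the two ends.

\begin{theorem}\label{T3}
Let $\eps>0$ and $H^{2k}=H^{2k}(\M_{0,n})$. If $n\ge n_0(\eps)$ and
$\eps n\le k\le(1-\eps)n$, then the $S_n$-module $H^{2k-2}\otimes H^{2k+2}$ embeds
in $H^{2k}\otimes H^{2k}$.
\end{theorem}

Our method comes from the work of Canfield, Janson and Zeilberger \cite{CJZ} on
$q$-multinomial coefficients. They expand the logarithm of the characteristic
function near the origin, show that the function is exponentially small elsewhere,
and invert accurately enough for second differences to inherit their sign from the
Gaussian. That gives log-concavity within a bounded number of standard deviations
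of the mean. To reach the tails we first tilt the distribution, as Odlyzko and
Richmond \cite{OR} did for convolution powers. There is no product formula here.
In its place we use the singularity analysis of tree equations, which goes back to
P\'olya and Otter; see \cite[Chapter VII]{FS}. The main work is to make that
analysis uniform as the tilting parameter tends to~$0$.

Section~\ref{S:sing} studies the singularity and Section~\ref{S:clt} proves
Theorem~\ref{T1}. Section~\ref{S:local} contains the local limit theorem and the
proofs of Theorems \ref{T2} and~\ref{T3}.

\section{The dominant singularity}\label{S:sing}

Throughout, $0<\tau\le1$ is the tilting parameter. The positive constants $c,C$
may change from line to line. They, and all implied constants, are
\emph{independent of $\tau$ and $n$}.

Put $B=A-x$. By \eqref{tree}, $B$ has nonnegative integer coefficients, and each of
its monomials $x^nt^k$ has $1\le k\le n$. Let
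\[
B_j=B(x^j,t^j),\qquad R=\sum_{j\ge2}\frac{B_j}j,\qquad
R_*=\sum_{j\ge2}\frac{t^jB_j}j .
\]
In $\sum_{r\ge3}(t+\dots+t^{r-2})h_r$, replace $p_1$ by $x+y$ and $p_j$ by $x^j+B_j$
for $j\ge2$. The result is a series $\Psi(x,t,y)$ with nonnegative coefficients, and
\begin{equation}\label{psi}
t(1-t)\Psi=t^2\,\frac{e^{y+R}}{1-x}-\frac{e^{ty+R_*}}{1-tx}+1-t^2+t(1-t)(x+y).
\end{equation}
We have $B=\Psi(x,t,B)$ and $Q=e^{B+R}/(1-x)$. Differentiating \eqref{psi} and using
\eqref{eQ}, we find
\begin{equation}\label{W}
W:=1-\Psi_y(x,t,B)=\beta-tQ=1-t\sum_{n\ge2}Q_n(t)x^n,
\end{equation}
where now $\beta=1+t+tx$. Let $\rho=\rho(\tau)$ be the radius of convergence of
$B(x,\tau)$.

\begin{lemma}\label{Lrho}
We have $\rho\ge c$ and $c\tau\le1-\rho\le6\tau$. The series $Q(x,\tau)$ has radius
of convergence $\rho$ and converges at $x=\rho$, and $B(\rho,\tau)\le3$.
\end{lemma}

\begin{proof}
There are no more multisets than sequences, so $\Exp B\le1/(1-B)$ coefficientwise.
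By \eqref{tree}, $B$ is therefore dominated by the series $b$ that solves
$b(1-b)=t/((1-t)(1-x))$. This converges when the right side is at most $1/4$. Hence
$\rho\ge1-5\tau$ for $\tau\le1/6$. For the other $\tau$ we use
$B(x,\tau)\le B(6x,1/6)$, which gives $\rho\ge1/36$. Thus $\rho\ge c$ and
$1-\rho\le6\tau$ in both cases.

Since $B$ dominates $tx^3/(1-x)$, we have $\rho\le1$. Let $t=\tau$ and $0<x<\rho$.
Then $B_j\le x^{j-1}B$, so $Q$ converges. The identity
$B_x=\Psi_x+\Psi_yB_x$, whose terms are positive, shows that $W>0$. Letting
$x\to\rho$ in \eqref{W} and using $Q_n(\tau)\ge1$, we get
\[
\frac{\tau\rho^2}{1-\rho}\le1,\qquad Q(\rho,\tau)\le\frac3\tau .
\]
Finally, $e^{B(\rho,\tau)}\le(1-\rho)Q(\rho,\tau)\le18<e^3$.
\end{proof}

\begin{lemma}\label{Lbound}
There are constants $\delta>0$ and $\vartheta<e^{-\delta}$ such that, on the polydisc
\[
\Omega=\{|x|\le\rho e^{\delta\tau},\ |t|\le\tau e^\delta\},
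\]
we have $1-|x|\ge c\tau$, $|tx|\le1-c$, and $|B_j|\le C\tau\vartheta^j$ for $j\ge2$.
Moreover, $\Psi$ is analytic for $(x,t)\in\Omega$ and $|y|\le4$, and there
\begin{equation}\label{psib}
|\Psi(x,t,y)|\le\frac{C\tau}{|1-x|}\le C.
\end{equation}
\end{lemma}

\begin{proof}
For small $\delta$, Lemma~\ref{Lrho} gives $1-|x|\ge c\tau$ and $|x|^2\le\rho$.
Suppose first that $\tau\le1/4$. Then $|t|\le2\tau\le1/2$ and $|t|^j\le\tau$ for
$j\ge2$, so
\[
|B_j|\le\frac{|t|^j}\tau B(\rho,\tau)\le48\,\tau\,2^{-j}.
\]
Suppose next that $\tau>1/4$. Then $\rho\le1-c$. For small $\delta$, the number
$\xi=\rho e^{2\delta}$ satisfies $\xi\le1-c$ and $\xi^2\le\rho$. Since $k\le n$ in
each monomial of $B$,
\[
|B_j|\le B(\xi^j,\tau)\le3\xi^{j-2}.
\]
In both cases $|tx|\le1-c$. This determines $\vartheta<1$, and we decrease $\delta$
to get $\vartheta<e^{-\delta}$.

It follows that $R=O(\tau)$ and $R_*=O(\tau^2)$, and so
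$e^{ty+R_*}/(1-tx)=1+t(x+y)+O(\tau^2)$. Hence the right side of \eqref{psi} is
$O(\tau^2/|1-x|)$. It is divisible by $t(1-t)$. Apply the maximum principle in $t$,
on a circle whose radius lies in $[\tau e^{\delta/2},\tau e^\delta]$ and differs from
$1$ by at least $c$. This gives \eqref{psib}, after halving $\delta$.
\end{proof}

\begin{lemma}\label{Lcont}
We have $W(\rho,\tau)=0$. For every $\eps>0$ there is $\eta>0$, independent of
$\tau$, with the following property. If
\[
|x_0|\le\rho,\qquad t_0=\tau e^{\ii\theta},\qquad |\theta|\le\pi,\qquad
\frac{|x_0-\rho|}{\tau}+|\theta|\ge\eps,
\]
then $B$ continues analytically to $\{|x-x_0|<\eta\tau,\ |t-t_0|<\eta\tau\}$, with
$|B|\le4$. There, for $G\in\{P,Q,F\}$,
\begin{equation}\label{outer}
(1+t)G=\frac1{1-x}+O\Bigl(1+\frac\tau{|1-x|^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Use $x/\tau$, $t/\tau$ and $y$ as variables. By \eqref{psib} and Cauchy's estimates,
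the first and second derivatives of $\Psi$ are bounded in a neighbourhood of fixed
size of $(x_0,t_0,B(x_0,t_0))$. So the implicit function theorem continues $B$ to a
neighbourhood whose size depends only on a lower bound for $|W(x_0,t_0)|$. By
Pringsheim's theorem there is no continuation at $(\rho,\tau)$. Hence
$W(\rho,\tau)=0$.

Now expand $W(x_0,t_0)-W(\rho,\tau)$ by \eqref{W}. Every term has nonnegative real
part. Keeping only those that come from $Q_n(0)=1$, we obtain
\[
\re W(x_0,t_0)\ge\frac{\tau\rho^2}{1-\rho}\,(1-\re u),\qquad
u=e^{\ii\theta}\,\frac{x_0^2}{\rho^2}\,\frac{1-\rho}{1-x_0}.
\]
The first factor is at least $c$, and $|u|\le1$. Suppose that $u\to1$ along a
sequence of choices of $(\tau,x_0,\theta)$. Then $|1-x_0|/(1-\rho)\to1$. Since
\[
|1-x_0|^2=(1-|x_0|)^2+4|x_0|\sin^2(\tfrac12\arg x_0),
\]
this forces $|x_0-\rho|=o(\tau)$, and then $\theta\to0$. So $|W(x_0,t_0)|$ is
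bounded below in terms of $\eps$, which gives the continuation.

For \eqref{outer}, note that $B=\Psi=O(\tau/|1-x|)$ and $R=O(\tau)$. Thus
$Q=(1-x)^{-1}+O(\tau/|1-x|^2)$. By \eqref{eQ}, $\Exp(tA)=1+O(\tau)$. By
Lemma~\ref{Lbound}, $Q(x^2,t^2)=O(1/\tau)$. Substitute these into \eqref{ePF}, using
$e_2[Y]=\frac12(Y^2-Y(x^2,t^2))$.
\end{proof}

For fixed $t_0$ these local continuations agree with one another, because each
nonempty overlap is convex and meets the polydisc of convergence.

Near $(\rho,\tau)$ we can solve the equation explicitly. Put $v=W/\beta$. Then
\eqref{eQ} and \eqref{ePF} give $\Exp(tA)=\beta(1-tv)$ and
\begin{equation}\label{inv}
\begin{gathered}
tQ=\beta(1-v),\qquad tF=\beta^2(1-v)(1-tv),\\
t(1+t)P=\tfrac12(1-\beta^2v^2)-tx^2+\tfrac12t^2\,Y(x^2,t^2).
\end{gathered}
\end{equation}
Write $[j]=1+t+\dots+t^{j-1}$ and
\begin{equation}\label{S}
\bS=\sum_{j\ge2}\frac{[j-1]}j\,p_j[\bA],\qquad\text{so that}\qquad
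\Exp(t\bA)=\bQ^t\,e^{-t(1-t)\bS}.
\end{equation}
If $0<t\le1$ and $0<x<\rho(t)$, then $0<v<1$. Taking logarithms in \eqref{S} gives
\begin{equation}\label{gamma}
\sum_{j\ge2}\frac{[j-1]}j\,v^j=\gamma(x,t)
:=\frac{\log(1/t)}{1-t}-\frac{\log\beta}t-S(x,t),
\end{equation}
the case $t=1$ following by continuity. We introduce the local coordinates
\[
x=\rho e^{\tau z},\qquad t=\tau e^\omega,
\]
and set $\alpha=3/2$ if $G=P$, and $\alpha=1/2$ if $G=Q$ or $G=F$.

\begin{lemma}\label{Llocal}
There is $\delta_1>0$ such that, for real $z,\omega\in(-3\delta_1,0)$,
\begin{equation}\label{local}
\tau(1+t)G=a(z,\omega)+b(z,\omega)\,\bigl(z_0(\omega)-z\bigr)^\alpha.
\end{equation}
Here $a$, $b$ and $z_0$ depend on $\tau$, are analytic for $|z|,|\omega|<3\delta_1$,
and are bounded there by $C$. Moreover $|b|\ge c$, $z_0(0)=0$, and $z_0$ is the same
for the three families.
\end{lemma}

\begin{proof}
The function $\gamma$ is analytic and bounded for $|z|,|\omega|<\delta$. For
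$\tau>1/4$ this holds for each of its three terms, by Lemma~\ref{Lbound}. For
$\tau\le1/4$ we have
\[
S=\frac{t^{-1}\log(1-tx)-\log(1-x)}{1-t}+O(\tau),\qquad
\gamma=\frac1{1-t}\log\frac{1-x}t+O(1),
\]
and $|1-x|\asymp|t|\asymp\tau$.

At $z=\omega=0$ we have $\gamma=0$, because $W(\rho,\tau)=0$. At the same point
$-\gamma_z\ge\tau\sum_{j\ge2}\rho^j\ge c$. So in a polydisc of fixed size
\[
\gamma=(z_0(\omega)-z)\,U(z,\omega),
\]
where $z_0$ and $U$ are analytic and bounded, $z_0(0)=0$, and $\re U\ge c$.

The left side of \eqref{gamma} is $v^2/2+(1+t)v^3/3+\cdots$. Hence, with
$\zeta=\sqrt{2\gamma}$,
\[
v=\zeta-\tfrac13(1+t)\zeta^2+\cdots,
\]
and this series converges in a fixed disc, uniformly for $|t|\le2$. Insert it in
\eqref{inv}. The parts of the three right sides that are odd in $\zeta$ are
\[
-\beta\zeta,\qquad-(1+t)\beta^2\zeta,\qquad\tfrac13(1+t)\beta^2\zeta^3,
\]
each multiplied by $1+O(\zeta^2)$. The even parts are analytic and bounded. Since
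$\zeta=\sqrt{2U}\sqrt{z_0-z}$, this proves \eqref{local} for small $\delta_1$.
\end{proof}

\section{A proof of Theorem \ref{T1}}\label{S:clt}

We put $N=n\tau$. It will turn out that the mean and the variance of the tilted
distribution are both of this order.

\begin{lemma}\label{Lmajor}
There are constants $\delta_2>0$ and $N_0$ such that, for $N\ge N_0$ and
$|\omega|\le\delta_2$,
\begin{equation}\label{major}
G_n(\tau e^\omega)=\rho^{-n}N^{-\alpha-1}e^{-Nz_0(\omega)}
\bigl(b_0(\omega)+O(1/N)\bigr).
\end{equation}
Here $b_0$ is analytic, independent of $n$, and satisfies $c\le|b_0|\le C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lcont} with $t_0=\tau$ to all $|x_0|\le\rho$ outside the region
$|z|<\delta_1$. We obtain $\eta\in(0,\delta_1/2)$ such that $G$ is analytic for
$|\omega|<\eta$ and $|x|<\rho e^{2\eta\tau}$, outside the region $|z|\le2\delta_1$.
Choose $\delta_2<\eta$ so that $|z_0(\omega)|\le\eta/2$ for $|\omega|\le\delta_2$.

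The right side of \eqref{local} is analytic for $|z|<3\delta_1$ off the cut
$z_0(\omega)+[0,\infty)$. The overlap $\{2\delta_1<|z|<3\delta_1,\ \re z<2\eta\}$ is
connected, misses the cut, and contains an interval of negative reals. By the
identity theorem the two descriptions of $G$ agree on it. Thus $G(\cdot,t)$ is
analytic in the cut disc $|x|<\rho e^{2\eta\tau}$.

Compute $(1+t)G_n(t)$ by Cauchy's formula, using the circle
$|x|=\rho e^{\eta\tau}$ and the two sides of the cut. The estimate \eqref{outer}
holds on the whole circle; near $x=\rho$ it follows from \eqref{local}, since
$|1-x|\asymp\tau$ there. Its error term has integral $O(1)$, because
$1-|x|\ge c\tau$. The term $1/(1-x)$ contributes $1$. So the circle contributes
$O(\rho^{-n}e^{-\eta N})$.

On the cut we have $\dd x/x=\tau\dd z$, and the term $a$ cancels. Hankel's formula
evaluates what remains:
\begin{multline*}
\frac{\rho^{-n}}{2\pi\ii}\int b(z,\omega)(z_0-z)^\alpha e^{-Nz}\dd z\\
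=\rho^{-n}N^{-\alpha-1}e^{-Nz_0}
\Bigl(\frac{b(z_0,\omega)}{\Gamma(-\alpha)}+O(1/N)\Bigr).
\end{multline*}
Division by $1+t$ gives \eqref{major}.
\end{proof}

Put $\Lambda(s)=-\log\rho(e^s)$ for $s\le0$. Taking $n$th roots in \eqref{major},
with $G=Q$, we see that for $s=\log\tau$ and small $\omega\le0$,
\[
\Lambda(s+\omega)-\Lambda(s)=-\tau z_0(\omega).
\]
So $\Lambda$ extends analytically to a neighbourhood of $(-\infty,0]$, and each of
its derivatives is $O(\tau)$.

\begin{lemma}\label{Lvar}
For $s=\log\tau$ we have $\Lambda'(s)\asymp\tau$ and $\Lambda''(s)\asymp\tau$.
\end{lemma}

\begin{proof}
Only the lower bounds remain. Let $y_0=B(\rho,\tau)$, so that $c\le y_0\le3$. Since
$W(\rho,\tau)=0$, we have $e^{y_0+R}=(1-\rho)\beta/\tau$. Hence $\lambda(s)=\log y_0$
is smooth in $s$.

Let $(\xi_1,\xi_2,\xi_3)$ be the random vector with probability generating function
$\Psi(\rho x,\tau t,y_0y)/y_0$, and let
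\[
K(u_1,u_2,u_3)=\log\Psi(e^{u_1},e^{u_2},e^{u_3})-u_3 .
\]
Along the curve $(-\Lambda(s),s,\lambda(s))$, both $K$ and $\partial K/\partial u_3$
vanish. Differentiating $K=0$ once and twice gives
\[
\Lambda'\,\E\xi_1=\E\xi_2,\qquad
\Lambda''\,\E\xi_1=\Var(-\Lambda'\xi_1+\xi_2+\lambda'\xi_3).
\]
By \eqref{psib} and Cauchy's estimate, $\E\xi_1\le C/\tau$. Since $\xi_2\ge1$, we get
$\Lambda'\ge c\tau$.

The coefficient of $t^1y^0$ in $\Psi$ is $x^3/(1-x)$. So the event
$\{\xi_2=1,\ \xi_3=0\}$ has probability at least $c$. Conditionally on it, $\xi_1-3$
is geometric with variance $\rho/(1-\rho)^2\ge c/\tau^2$. The variance in the display
is therefore at least $c(\Lambda')^2/\tau^2\ge c$, and $\Lambda''\ge c\tau$.
\end{proof}

The tilted distribution gives $k$ the probability $g_{n,k}\tau^k/G_n(\tau)$. Let
$\kappa_j$ be its cumulants and $\varphi(\theta)=G_n(\tau e^{\ii\theta})/G_n(\tau)$
its characteristic function. By \eqref{major}, for large $N$ its cumulant generating
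function is $-Nz_0(\omega)+O(1)$, and is analytic in a fixed disc. Hence
\begin{equation}\label{cum}
\kappa_j=n\Lambda^{(j)}(\log\tau)+O_j(1),\qquad
\kappa_1\asymp\kappa_2\asymp N.
\end{equation}
Moreover there is a constant $\theta_0>0$ such that, for $|\theta|\le\theta_0$,
\begin{equation}\label{taylor}
\log\varphi(\theta)=\ii\kappa_1\theta-\tfrac12\kappa_2\theta^2+O(N|\theta|^3),
\qquad|\varphi(\theta)|\le e^{-\kappa_2\theta^2/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\tau=1$ and $\sigma^2=\Lambda''(0)$. This constant does not depend on the
family, and it is positive by Lemma~\ref{Lvar}. By \eqref{cum},
$\sigma_n^2=\sigma^2n+O(1)$. For $\theta=u/\sigma_n$ with $u$ fixed, the error term
in \eqref{taylor} is $O(n^{-1/2})$. So the characteristic function of
$(X_n-d_n/2)/\sigma_n$ tends to $e^{-u^2/2}$, and L\'evy's continuity theorem
applies.
\end{proof}

\section{The local limit theorem}\label{S:local}

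To recover individual coefficients we need a bound for $\varphi$ on the rest of the
circle.

\begin{lemma}\label{Lminor}
For large $N$,
\[
\int_{\theta_0\le|\theta|\le\pi}|\varphi(\theta)|\dd\theta\le Ce^{-cN}.
\]
\end{lemma}

\begin{proof}
Let $t=\tau e^{\ii\theta}$ with $\theta_0\le|\theta|\le\pi$. By Lemma~\ref{Lcont},
$G(\cdot,t)$ is analytic in a disc $|x|\le\rho e^{\eta\tau}$, with $\eta>0$ constant,
and satisfies \eqref{outer} there. As before, Cauchy's formula gives
$(1+t)G_n(t)=O(\rho^{-n}e^{-\eta N})$. Dividing by \eqref{major} at $\omega=0$, we get
$|\varphi(\theta)|\le Ce^{-cN}/|1+t|$. Since $|\varphi|\le1$, we may take the square
root of this bound. The integral of $|1+t|^{-1/2}$ is bounded uniformly in $\tau$.
\end{proof}

\begin{theorem}\label{Tlocal}
For all three families, uniformly in $k$,
\[
\Pr(X_n=k)=\frac1{\sqrt{2\pi}\,\sigma_n}
\Bigl(e^{-(k-d_n/2)^2/(2\sigma_n^2)}+O\Bigl(\frac1n\Bigr)\Bigr).
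\]
\end{theorem}

\begin{proof}
Take $\tau=1$. By symmetry $\kappa_3=0$, so the error in \eqref{taylor} is
$O(n\theta^4)$. For $|\theta|\le\theta_0$ it follows that
\[
\bigl|\varphi(\theta)e^{-\ii d_n\theta/2}-e^{-\sigma_n^2\theta^2/2}\bigr|
\le Cn\theta^4e^{-\sigma_n^2\theta^2/4}.
\]
The right side has integral $O(n\sigma_n^{-5})=O(1/(n\sigma_n))$. The range
$|\theta|>\theta_0$ contributes an exponentially small amount to the Fourier
inversion integrals of both $\varphi$ and the Gaussian.
\end{proof}

\subsection{Log-concavity}

Here are the coefficients for a few small $n$, computed from \eqref{tree} and
\eqref{ePF}.
\[
\begin{array}{c|l|l}
n&P_n&Q_n\\\hline
5&1,\ 1,\ 1&1,\ 3,\ 3,\ 1\\
6&1,\ 2,\ 2,\ 1&1,\ 4,\ 7,\ 4,\ 1\\
7&1,\ 2,\ 4,\ 2,\ 1&1,\ 5,\ 12,\ 12,\ 5,\ 1\\
8&1,\ 3,\ 6,\ 6,\ 3,\ 1&1,\ 6,\ 19,\ 27,\ 19,\ 6,\ 1
\end{array}
\]
The entry $P_7$ already shows that equality can occur. We treat large $k$ by
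Fourier inversion, and bounded $k$ separately.

\begin{lemma}\label{Llarge}
There is $k_0$ such that, whenever $k_0\le k\le d_n/2$,
\[
\frac{g_{n,k}^2-g_{n,k-1}g_{n,k+1}}{g_{n,k}^2}\asymp\frac1k .
\]
\end{lemma}

\begin{proof}
The mean $\kappa_1$ increases continuously from $0$ to $d_n/2$ as $\tau$ goes from
$0$ to $1$. Choose $\tau$ with $\kappa_1=k$. By \eqref{cum} and monotonicity,
$\kappa_1$ is bounded when $N$ is bounded. So for large $k_0$ the number $N$ is large,
and $N\asymp k$.

Let $I_j=g_{n,k+j}\tau^{k+j}/G_n(\tau)$, and put
\[
J_1=\tfrac12(I_1-I_{-1}),\qquad J_2=I_0-\tfrac12(I_1+I_{-1}).
\]
Then
\begin{equation}\label{IJ}
I_0^2-I_1I_{-1}=2I_0J_2-J_2^2+J_1^2 .
\end{equation}
The numbers $I_0$, $J_1$, $J_2$ are the integrals over $[-\pi,\pi]$ of
$\varphi(\theta)e^{-\ii k\theta}/2\pi$ against $1$, $-\ii\sin\theta$ and
$1-\cos\theta$. By \eqref{taylor}, for $|\theta|\le\theta_0$,
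\[
\bigl|\varphi(\theta)e^{-\ii k\theta}-e^{-\kappa_2\theta^2/2}\bigr|
\le CN|\theta|^3e^{-\kappa_2\theta^2/4}.
\]
Together with Lemma~\ref{Lminor}, this gives
\[
I_0=\frac{1+O(N^{-1/2})}{\sqrt{2\pi\kappa_2}},\qquad
J_1=O(N^{-3/2}),\qquad
J_2=\frac{1+O(N^{-1/2})}{2\kappa_2\sqrt{2\pi\kappa_2}}.
\]
Hence
\begin{equation}\label{second}
I_0^2-I_1I_{-1}=\frac{1+O(N^{-1/2})}{2\pi\kappa_2^2}.
\end{equation}
Divide by $I_0^2$. The powers of $\tau$ cancel, and $\kappa_2\asymp k$.
\end{proof}

For $P$ and $Q$ the next lemma is due to Choi, Kiem and Lee \cite{CKL2}. We include
a short proof that also covers $F$.

\begin{lemma}\label{Lsmall}
Let $a=2$ if $G=P$, and $a=1$ otherwise. For fixed $k$, as $n\to\infty$,
\[
g_{n,k}\sim\frac{(k+1)^{k-a}}{(k!)^2}\,n^k .
\]
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the ring of series $\sum_kr_k(x)t^k$ in which $r_k$ is a rational
function whose poles lie at roots of unity and have order at most $k$. Let
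$\mathcal I$ be the ideal of those with $r_0=0$ and with all poles of $r_k$ of order
at most $k-1$. Then $t\in\mathcal I$ and $u=t/(1-x)\in\mathcal R$. If
$f\in\mathcal R$ vanishes at $t=0$, then $f(x^j,t^j)\in\mathcal I$ for $j\ge2$.

Write \eqref{tree} in the form
\[
B=\sum_{i\ge1}t^i\Bigl(\frac{\Exp B}{1-x}-h_0[A]-\dots-h_{i+1}[A]\Bigr).
\]
Induction on the degree in $t$ shows that $B\in\mathcal R$. The same equation then
gives $B\equiv ue^B$ modulo $\mathcal I$. Thus
$B\equiv T=\sum_{m\ge1}m^{m-1}u^m/m!$, Cayley's tree function. By \eqref{eQ} and
\eqref{ePF},
\[
tQ\equiv tF\equiv T,\qquad
tP\equiv T-\tfrac12T^2=\sum_{m\ge1}\frac{m^{m-2}}{m!}u^m .
\]
Now extract the coefficient of $t^{k+1}x^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By symmetry and Lemma~\ref{Llarge}, only the finitely many values $k<k_0$ remain.
By Lemma~\ref{Lsmall}, $g_{n,k}/g_{n,k-1}\sim ne^{f(k)}$, where
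\[
f(k)=(k-a)\log(1+1/k)-\log k .
\]
For real $k\ge a$ we have $f'(k)\le\log(1+1/k)-1/k<0$. This gives strict inequality
for large $n$, except when $G=P$ and $k=1$.

In that case we compute exactly. From \eqref{tree},
\[
B=\frac{x^3}{1-x}\,t+\frac{x^4}{(1-x)^2}\,t^2+\cdots .
\]
Hence, for $n\ge5$,
\begin{align*}
Q_n&=1+(n-2)t+\Bigl(\tbinom{n-2}2+\bigl\lfloor\tfrac{(n-4)^2}4\bigr\rfloor\Bigr)t^2
+\cdots,\\
[x^n]\,e_2[Y]&=\bigl\lfloor\tfrac{n-3}2\bigr\rfloor+\tbinom{n-3}2\,t+\cdots .
\end{align*}
By \eqref{ePF},
\begin{equation}\label{first}
P_n=1+\Bigl\lceil\frac{n-3}2\Bigr\rceil t
+\Bigl\lfloor\frac{(n-3)^2}4\Bigr\rfloor t^2+\cdots .
\end{equation}
So the inequality holds at $k=1$, with equality exactly when $n$ is odd.
\end{proof}

\subsection{Equivariant log-concavity}

Let $L_n(t)$ be the Poincar\'e polynomial of $\M_{0,n}$ itself. From now on
$\tau\in[\tau_0,1]$ for a fixed $\tau_0>0$, and constants may depend on $\tau_0$.

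\begin{lemma}\label{Llabel}
Lemmas \ref{Lmajor}, \ref{Lvar} and \ref{Lminor} hold for $L_n/n!$ in place of $G_n$,
with $\alpha=3/2$ and with $\rho(t)$ replaced by
\[
\rho_0(t)=\frac{t^{-t/(1-t)}-1-t}{t}.
\]
Hence so do \eqref{cum}, \eqref{taylor} and \eqref{second}.
\end{lemma}

\begin{proof}
Substitute $p_1=x$ and $p_j=0$ for $j\ge2$. Then $\bP$ becomes
$\sum_nL_n(t)x^n/n!$. The terms $R$, $R_*$, $S$ and $Y(x^2,t^2)$ disappear. In
\eqref{psi}, $1/(1-x)$ and $1/(1-tx)$ become $e^x$ and $e^{tx}$, and in \eqref{inv},
$tx^2$ becomes $tx^2/2$. The earlier proofs now apply with the following changes.

The function $\Psi$ is entire, which replaces Lemma~\ref{Lbound}. The radius of
convergence $\rho_0$ is at least $\rho$, by positivity of $\bA$. As in
Lemma~\ref{Lrho}, $W>0$ on $(0,\rho_0)$, and this bounds both $\rho_0$ and
$B(\rho_0,\tau)$ from above. In Lemma~\ref{Lcont}, the terms $tx^2/2$ and $tx^3/6$ of
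$1-W$ give the lower bound for $\re W$, and \eqref{outer} is replaced by $O(1)$. In
Lemma~\ref{Llocal} we have $\gamma_z=-\tau x/\beta$, and the equation $\gamma=0$
gives the formula for $\rho_0$. In Lemma~\ref{Lvar}, the conditional law of $\xi_1$
is a Poisson law conditioned to be at least $3$, whose variance is bounded below.
\end{proof}

For $w\in S_n$ let $\chi_k(w)$ be the trace of $w$ on $H^{2k}(\M_{0,n})$, and let
$\chi(w;t)=\sum_k\chi_k(w)t^k$. We denote by $m$ the number of fixed points of $w$,
and by $\mu$ the partition formed by its other cycle lengths. Thus $|\mu|=n-m$. Let
$\ell$ be the number of parts of $\mu$, and let $z_\mu$ be the order of the
centralizer of a permutation of type $\mu$. Note that $z_\mu\le2^{|\mu|}\ell!$.

\begin{lemma}\label{Lchar}
Let $\Delta=(1+t)(e^{t\bS}-1)/t$. If $m\ge3$, then
\begin{equation}\label{char}
\chi(w;t)=z_\mu\,[p_\mu]\;e^{(m-2)t\bS}\sum_{i\ge0}\frac{\Delta^i}{i!}\,L_{m+i}(t),
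\end{equation}
where $[p_\mu]$ extracts the coefficient of $p_\mu$.
\end{lemma}

\begin{proof}
Put $\widetilde Q=e^{t\bS}\bQ$ and $\tilde x=e^{t\bS}p_1+\Delta$, so that
$1+t+t\tilde x=e^{t\bS}\beta$. By \eqref{eQ} and \eqref{S},
\[
\widetilde Q^{\,t}=t^2\widetilde Q+(1-t)(1+t+t\tilde x).
\]
This equation has only one solution with constant term $1$. So $\widetilde Q$ is
obtained from $\bQ$ by putting $p_1=\tilde x$ and $p_j=0$ for $j\ge2$. The same
substitution takes $\beta-t\bQ$ to $e^{t\bS}(\beta-t\bQ)$.

By \eqref{ePF},
\[
(1+t)\bP=\frac{1-(\beta-t\bQ)^2}{2t}-h_2+\frac t2\,p_2[\bY].
\]
Neither $\bS$ nor $p_2[\bY]$ involves $p_1$. Hence $\bP$ differs from
$e^{-2t\bS}\sum_jL_j(t)\tilde x^j/j!$ by a polynomial in $p_1$ of degree at most~$2$.
Extract the coefficient of $p_1^m/m!$.
\end{proof}

For instance, a transposition in $S_5$ has graded trace
$tL_3+(1+t)L_4=1+3t+t^2$.

\begin{proof}[Proof of Theorem \ref{T3}]
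By Poincar\'e duality we may assume that $k\le(n-3)/2$. Choose $\tau$ so that the
tilted distribution of $L_n$ has mean $k$. The function $-\log\rho_0(e^s)$ is convex
and is $o(|s|)$ as $s\to-\infty$, so its derivative tends to $0$. By \eqref{cum} and
the monotonicity of the mean, $k\ge\eps n$ therefore implies
$\tau\ge\tau_0(\eps)>0$ for large $n$.

Let $D(w)=\chi_k(w)^2-\chi_{k-1}(w)\chi_{k+1}(w)$. By \eqref{second},
\begin{equation}\label{D1}
D(1)\asymp\tau^{-2k}L_n(\tau)^2/n^2 .
\end{equation}
Let $\hat\chi^\lambda$ be an irreducible character of $S_n$ divided by its degree.
We must show that, for every $\lambda$,
\begin{equation}\label{goal}
\sum_{w\in S_n}\hat\chi^\lambda(w)\,\frac{D(w)}{D(1)}\ge0 .
\end{equation}

We first prove the bound
\begin{equation}\label{dom}
|D(w)|/D(1)\le C^{|\mu|}\,n^{2\ell-2|\mu|},\qquad w\ne1.
\end{equation}
We shall use that $L_{j+1}(\tau)\asymp jL_j(\tau)$, by Lemma~\ref{Llabel}, and that
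$m!/n!\le(e/n)^{|\mu|}$. Write $\rho_1=\rho(1)$. The series $\bY$ and $\bS$ have
nonnegative coefficients and converge at $p_j=\rho_1^j$, $t=1$.

Suppose that $m<n/2$. By \eqref{ePF}, the coefficients of $\bP$ in degree $n$ are
at most $C^n$ in absolute value. Hence $|\chi_j(w)|\le C^nm!\,n^\ell$ for all $j$.
Also $D(1)\ge c^n\,n!^2$ by \eqref{D1}. Since $n<2|\mu|$, this gives \eqref{dom}.

Suppose that $m\ge n/2$. Formula \eqref{char} writes $\chi(w;t)$ as
$\sum_ic_i(t)L_{m+i}(t)$, where the polynomials $c_i$ have nonnegative coefficients.
By \eqref{taylor} and Lemma~\ref{Lminor}, applied to each $L_{m+i}$,
\[
\int_{-\pi}^\pi|\theta|^j\,|\chi(w;\tau e^{\ii\theta})|\dd\theta
\le Cn^{-(j+1)/2}\chi(w;\tau),\qquad j=0,1,2 .
\]
The identity \eqref{IJ} then shows that $|D(w)|\le C\tau^{-2k}\chi(w;\tau)^2/n^2$.

To bound $\chi(w;\tau)$, evaluate the series in \eqref{char} at $t=\tau$ and
$p_j=\xi\rho_1^j$, where $\xi=\eta\ell/n$ and $\eta$ is a small constant. At this
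point $\bS$ and $\Delta$ are $O(\xi)$. So the series is at most
\[
e^{Cm\xi}L_m(\tau)\sum_{i\ge0}\binom{m+i}i(C\xi)^i\le e^{C\ell}L_m(\tau).
\]
Its coefficients are nonnegative, and therefore
\[
\chi(w;\tau)\le z_\mu\,\xi^{-\ell}\rho_1^{-|\mu|}e^{C\ell}L_m(\tau)
\le C^{|\mu|}n^\ell L_m(\tau)\le C^{|\mu|}n^{\ell-|\mu|}L_n(\tau).
\]
With \eqref{D1}, this completes the proof of \eqref{dom}.

At most $n^{|\mu|}/z_\mu$ permutations have a given $\mu$. By \eqref{dom}, the terms
of \eqref{goal} are thus dominated by those of the expansion of
\[
\exp\sum_{2\le j\le n}\frac{C^jn^{2-j}}j .
\]
So the permutations having a cycle of length at least $3$ contribute $O(1/n)$ in
total. Those with $\mu=(2^r)$ contribute at most $C^r/r!$ for each $r$.

Now fix $r$ and let $\mu=(2^r)$. The linear term of $\bS$ in $p_2$ is $p_2/2$, so
\[
c_i(t)=\binom ri(nt)^{r-i}(1+t)^i+O(n^{r-i-1}),\qquad0\le i\le r,
\]
and $c_i=0$ for $i>r$. For $t=\tau e^{\ii\theta}$ with $|\theta|\le\theta_0$,
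Lemma~\ref{Llabel} gives $L_{m+i}(t)/L_n(t)\sim(\rho_0(t)/n)^{2r-i}$. Hence
\[
\chi(w;t)=n^{-r}L_n(t)\bigl(\gamma_0(t)^r+o(1)\bigr),\qquad
\gamma_0(t)=\rho_0(t)\bigl(1+t+t\rho_0(t)\bigr).
\]
Insert this in the three integrals that enter \eqref{IJ}. The range
$|\theta|>\theta_0$ is negligible. In the remaining range, substitute
$\theta=u/\sqrt n$ and use \eqref{taylor} and dominated convergence. This yields
\[
D(w)/D(1)=n^{-2r}\bigl(\gamma_0(\tau)^{2r}+o(1)\bigr).
\]
The number of such $w$ is asymptotic to $n^{2r}/(2^rr!)$.

Let $c_\lambda\in[-1,1]$ be the value of $\hat\chi^\lambda$ on a transposition. The
average of all transpositions acts on the irreducible module as the scalar
$c_\lambda$. A product of $r$ independent uniform transpositions has $\mu=(2^r)$
with probability $1-O(r^2/n)$. Therefore
$\hat\chi^\lambda(w)=c_\lambda^r+O(r^2/n)$, uniformly in $\lambda$.

Summing over $r$, we find that the left side of \eqref{goal} equals
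\[
\exp\bigl(\tfrac12\gamma_0(\tau)^2c_\lambda\bigr)+o(1),
\]
uniformly in $\lambda$ and $k$. Since $\gamma_0(\tau)$ is bounded, this is positive
for large $n$.
\end{proof}

\begin{remark}
The sum over $S_n$ is dominated by products of boundedly many disjoint
transpositions. The same phenomenon governs the asymptotic enumeration of
tanglegrams by Billey, Konvalinka and Matsen \cite{BKM}.
\end{remark}

\section{Final comments}\label{S:final}

The constant in Theorem~\ref{T1} is $\sigma^2=\Lambda''(0)$, and $\rho(t)$ is
determined by $\gamma(\rho(t),t)=0$ in \eqref{gamma}. The series $S$ converges
geometrically there. Truncating it gives the numerical values $\rho(1)\approx0.377$
and $\sigma^2\approx0.151$, which are not used in any proof. For $\M_{0,n}$ itself
the corresponding constant, obtained from $\rho_0$, is
$(3-e)/(6(e-2))\approx0.065$. So dividing by $S_n$ widens the bell but does not
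destroy it.

Theorem~\ref{T2} cannot be deduced from real zeros. Newton's inequality would require
$g_{n,1}^2\ge2g_{n,2}$, whereas by Lemma~\ref{Lsmall} the ratio $g_{n,1}^2/g_{n,2}$
tends to $1$ for $P_n$ and to $4/3$ for $Q_n$ and $F_n$. By \eqref{first}, the
inequality of Theorem~\ref{T2} is an equality for infinitely many $P_n$.

Two questions remain. We have not computed the constant $n_0$ in Theorem~\ref{T2},
so log-concavity for \emph{every} $n$ is not proved here. Also, our proof of
Theorem~\ref{T3} does not reach the ends. As $k/n\to0$, the quantity
$\gamma_0(\tau)$ tends to infinity, and for $c_\lambda<0$ the main term in
\eqref{goal} is eventually lost in the error.

\end{document}
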